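\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\begin{center}
{\Large\textbf{A Short Martingale Proof of the Existence of Exceptional Times in the Dynamical Discrete Web}}\vspace{3mm}\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the dynamical discrete web (DyDW), the arrows that drive a family of coalescing random walks are resampled as a dynamical time $\tau$ increases. Jenkins proved that, for large $K$ and $j$, with positive probability there is a $\tau\in[0,1]$ at which the path from the origin satisfies $|S^\tau(t)|\le j+K\sqrt t$ for all $t$. We give a short, elementary proof, which applies Chebyshev's inequality to a single stopped martingale averaged over $\tau$. It works for every $K>2$ and shows that the probability tends to one as $j\to\infty$. We also give short proofs of Jenkins's theorems on times at which $\limsup_{t\to\infty}S^\tau(t)/\sqrt{t\log t}\ge C$, and show that such times exist exactly when $C\le1$.
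\end{abstract}

\section{Introduction}

The dynamical discrete web (DyDW) of Howitt and Warren \cite{HW} is a family of coalescing random walks whose steps are continually resampled. At a fixed dynamical time each of its paths is a simple random walk, but at certain random times the path from the origin is much narrower, or much wider, than the law of the iterated logarithm permits. Our purpose is to give simple proofs of the theorems of Jenkins \cite{J} on these exceptional times.

We begin with the model. Let $\Z^2_{\rm even}=\{(x,t)\in\Z^2: x+t\text{ is even}\}$. The discrete web is built from independent fair signs $\xi_z$, $z\in\Z^2_{\rm even}$, where $\xi_{(x,t)}$ is viewed as an arrow from $(x,t)$ to $(x+\xi_{(x,t)},t+1)$. In the DyDW every site also carries an independent Poisson clock of rate one, and at each ring its sign is replaced by a fresh fair sign. This produces independent, stationary, right-continuous processes $(\xi^\tau_z)_{\tau\ge0}$. The path from the origin at dynamical time $\tau$, written $S_0^\tau$ in \cite{J}, is given by
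\[
S^\tau(0)=0,\qquad S^\tau(t+1)=S^\tau(t)+\eta^\tau_t,\qquad \eta_t^\tau:=\xi^\tau_{(S^\tau(t),t)}.
\]
We take $t$ to be an integer. Interpolating linearly changes none of the statements below, since $j+K\sqrt t$ is concave and the steps are bounded. The probability space is assumed complete.

Questions about exceptional times in the DyDW are modelled on those for dynamical percolation, studied by H\"aggstr\"om, Peres and Steif \cite{HPS} and by Schramm and Steif \cite{SS}. Fontes, Newman, Ravishankar and Schertzer \cite{FNRS} found times at which the one-sided bound $S^\tau(t)\le j+K\sqrt t$ holds for all $t$. They showed that the two-sided bound is impossible for small $K$, and left the case of large $K$ open. Jenkins \cite{J} settled that case and began the study of superdiffusive times.

The four theorems below are those of \cite{J}, with the same numbering. They are stated there for $K,j$ sufficiently large and for $C$ sufficiently small or large, whereas here the ranges are explicit. The main one is proved in Sections \ref{struct} to \ref{pf1}.

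\begin{thm}\label{thm1}
For every $K>2$,
\[
\lim_{j\to\infty}\Prob\left(\exists\tau\in[0,1]\text{ s.t. }|S^\tau(t)|\le j+K\sqrt t\text{ for all }t\ge0\right)=1.
\]
In particular, this probability is positive for all sufficiently large $K$ and $j$.
\end{thm}

\noindent Taking the union over $j$ gives:

\begin{cor}
For every $K>2$, almost surely some $\tau\in[0,1]$ has $\limsup_{t\to\infty}|S^\tau(t)|/\sqrt t\le K$.
\end{cor}

In Section \ref{pf2} the same method yields superdiffusive times, both one-sided and two-sided.

\begin{thm}\label{thm2}
For $0<C\le1$,
\[
\Prob\left(\exists\tau\in[0,1]\text{ s.t. }\limsup_{t\to\infty}\frac{S^\tau(t)}{\sqrt{t\log t}}\ge C\right)=1.
\]
\end{thm}

\begin{thm}\label{thm3}
For $0<C\le1$,
\[
\Prob\left(\exists\tau\in[0,1]\text{ s.t. }\limsup_{t\to\infty}\frac{S^\tau(t)}{\sqrt{t\log t}}\ge C\text{ and }\liminf_{t\to\infty}\frac{S^\tau(t)}{\sqrt{t\log t}}\le -C\right)=1.
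\]
\end{thm}

Section \ref{pf4} shows that this range of $C$ cannot be enlarged.

\begin{thm}\label{thm4}
For $C>1$,
\[
\Prob\left(\exists\tau\in[0,1]\text{ s.t. }\limsup_{t\to\infty}\frac{S^\tau(t)}{\sqrt{t\log t}}\ge C\right)=0.
\]
\end{thm}

The only earlier proof of Theorem \ref{thm1} that we know is the one in \cite{J}, which builds on \cite{FNRS}. It traps $S^\tau$ between pairs of paths in a stack of rectangles, and adds a second web to keep those paths from coalescing. A decorrelation bound for the rectangle events is obtained from a time change of four interacting walks, a strong approximation by Brownian motion, and the Garsia--Rodemich--Rumsey inequality. These bounds are then multiplied over the scales. Our proof has none of these steps. Its new ingredient is a martingale with small increments that is forced to be large once the path has crossed the square-root boundary. This treats all scales at once, and no correlation between events has to be estimated.

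Several ideas are borrowed. Taking a second moment over dynamical time is the method of \cite{SS,FNRS,J}, and the compactness argument in Section \ref{pf1} comes from \cite[Lemma 3.2]{HPS}. The order of magnitude in Lemma \ref{meet} appears in \cite[Section 3]{FNRS}. We derive it from a discrete Tanaka formula, the analogue of the local time identity that defines $\theta$-coupled Brownian motions in \cite{HW}. Bounding a variance by the number of meetings of two walks is a familiar device for random walks in random environments; see \cite{BS,RS}. Using $S(t)^2-t$ to study square-root boundaries is classical. We do not revisit the Hausdorff dimension estimates of \cite{J}, and we do not claim that the condition $K>2$ is optimal.

\section{Structure of the Proof of Theorem \ref{thm1}}\label{struct}

Fix $K>2$ and $j>0$, and put
\[
a:=K^{-2}<\tfrac14,\qquad m:=j^2/K^2,\qquad w_t:=(t+m)^{a-1}.
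\]
Consider the exit time
\[
\sigma^\tau:=\inf\{t\ge0: S^\tau(t)^2>K^2(t+m)\}.
\]
If $\sigma^\tau=\infty$, then $|S^\tau(t)|\le\sqrt{j^2+K^2t}\le j+K\sqrt t$ for all $t$. So we are looking for a $\tau$ with $\sigma^\tau=\infty$. The martingale we use is
\begin{equation}\label{N}
N_n^\tau:=\sum_{0\le t<n}H^\tau_t\eta^\tau_t,\qquad H^\tau_t:=2w_{t+1}S^\tau(t)\,\1_{\{t<\sigma^\tau\}}.
\end{equation}
It has two properties, both deterministic. First, its increments are small. Since $|S^\tau(t)|\le K\sqrt{t+m}$ for $t<\sigma^\tau$,
\begin{equation}\label{small}
|H_t^\tau|\le 2K(t+1+m)^{a-1/2}\le 2K(t+1)^{a-1/2}.
\end{equation}
Second, it is large after the exit:
\begin{equation}\label{large}
\sigma^\tau\le n\quad\Longrightarrow\quad N_n^\tau>K^2m^a.
\end{equation}
To check \eqref{large}, drop $\tau$ from the notation. As $w_t$ is decreasing,
\[
w_{t+1}S(t+1)^2-w_tS(t)^2\le w_{t+1}\left(S(t+1)^2-S(t)^2\right)=2w_{t+1}S(t)\eta_t+w_{t+1}.
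\]
If $\sigma\le n$, we sum this over $0\le t<\sigma$ and obtain
\[
K^2(\sigma+m)^a<w_\sigma S(\sigma)^2\le N_n+\int_0^\sigma(s+m)^{a-1}\,ds=N_n+K^2(\sigma+m)^a-K^2m^a,
\]
which is \eqref{large}.

Thus, if the path has exited by time $n$ for every $\tau\in[0,1]$, then $\int_0^1N_n^\tau\,d\tau\ge K^2m^a$. We will show that the second moment of this integral is bounded uniformly in $n$ and $m$. The reason is that paths at different dynamical times seldom use the same site.

\section{A Variance Bound}\label{var}

Define
\[
q_t:=\int_0^1\!\!\int_0^1\Prob\left(S^\tau(t)=S^{\tau'}(t)\right)d\tau\,d\tau',\qquad Q_n:=\sum_{0\le t<n}q_t.
\]
In this section $H_t^\tau=h_t(S^\tau(0),\dots,S^\tau(t))$ for arbitrary deterministic functions $h_t$, and $N^\tau_n=\sum_{0\le t<n}H_t^\tau\eta_t^\tau$. The martingale \eqref{N} has this form.

\begin{prop}\label{varprop}
Suppose that $|H_t^\tau|\le c_t$ for constants $c_t$. Then for every interval $I\subset[0,1]$ and every $n\ge1$,
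\[
\E\left[\Big(\int_IN_n^\tau\,d\tau\Big)^2\right]\le\sum_{0\le t<n}c_t^2q_t.
\]
Moreover, $Q_n\le4\sqrt n\,(1+\log n)$.
\end{prop}

Let $\F_t$ be the $\sigma$-field generated by the entire processes $(\xi^\tau_{(x,s)})_{\tau\ge0}$ with $s<t$. It determines all the paths $S^\tau$ up to time $t$, and it is independent of the arrow processes in row $t$. Arrows at different sites are independent, while $\E[\xi_z^\tau\xi_z^{\tau'}]=e^{-|\tau-\tau'|}$, the probability of no ring between $\tau$ and $\tau'$. Hence
\begin{equation}\label{step}
\E[\eta_t^\tau\mid\F_t]=0,\qquad \E[\eta_t^\tau\eta_t^{\tau'}\mid\F_t]=e^{-|\tau-\tau'|}\,\1_{\{S^\tau(t)=S^{\tau'}(t)\}}.
\end{equation}
These identities already control how often two paths meet.

\begin{lem}\label{meet}
For distinct $\tau,\tau'\in[0,1]$,
\[
\sum_{0\le t<n}\Prob\left(S^\tau(t)=S^{\tau'}(t)\right)\le\frac{4\sqrt n}{|\tau-\tau'|}.
\]
\end{lem}

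\begin{proof}
The martingale $D_t:=S^\tau(t)-S^{\tau'}(t)$ takes even values and moves by at most $2$, so it cannot jump over zero. Thus $\E[\,|D_{t+1}|\mid\F_t]=|D_t|$ on $\{D_t\ne0\}$. On $\{D_t=0\}$ we have $|D_{t+1}|=1-\eta_t^\tau\eta_t^{\tau'}$, whose conditional mean is $1-e^{-|\tau-\tau'|}$. Summing over $t$,
\[
\left(1-e^{-|\tau-\tau'|}\right)\sum_{0\le t<n}\Prob(D_t=0)=\E|D_n|\le 2\,\E|S^\tau(n)|\le2\sqrt n.
\]
Finally, $1-e^{-u}\ge u/2$ for $0\le u\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{varprop}]
Expand the product $N_n^\tau N_n^{\tau'}$. Terms involving two different rows have mean zero by the first identity in \eqref{step}. By the second identity, the remaining terms give
\begin{equation}\label{cov}
\E[N_n^\tau N_n^{\tau'}]=e^{-|\tau-\tau'|}\sum_{0\le t<n}\E\left[H_t^\tau H_t^{\tau'}\1_{\{S^\tau(t)=S^{\tau'}(t)\}}\right].
\end{equation}
Bounding $|H_t^\tau H_t^{\tau'}|$ by $c_t^2$ and integrating over $I\times I$ proves the first claim. For the second, the sum in Lemma \ref{meet} is also at most $n$, so
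\[
Q_n\le2\int_0^{1/\sqrt n}n\,du+2\int_{1/\sqrt n}^1\frac{4\sqrt n}{u}\,du=2\sqrt n+4\sqrt n\log n.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

Let $E_n:=\{\tau\in[0,1]:\sigma^\tau>n\}$, and let $N_n^\tau$ be as in \eqref{N}. By \eqref{large}, Chebyshev's inequality, and Proposition \ref{varprop} with the bound \eqref{small},
\[
\Prob(E_n=\emptyset)\le\Prob\left(\int_0^1N_n^\tau\,d\tau\ge K^2m^a\right)\le\frac{4}{K^2m^{2a}}\sum_{t\ge0}(t+1)^{2a-1}q_t.
\]
The series converges. Indeed, the terms with $2^k\le t+1<2^{k+1}$ contribute at most
\[
2^{k(2a-1)}Q_{2^{k+1}}=O\left((k+1)\,2^{k(2a-1/2)}\right),
\]
and $a<1/4$. Since the sets $E_n$ decrease, there is a constant $c_K$, depending only on $K$, such that
\begin{equation}\label{alln}
\Prob(E_n\ne\emptyset\text{ for all }n)\ge1-c_Km^{-2a}.
\end{equation}
The right side tends to one as $j\to\infty$.

It remains to find a single $\tau$ that lies in every $E_n$. Write $\xi^{\tau-}$ for the configuration of left limits, with $\xi^{0-}:=\xi^0$, and $\sigma^{\tau-}$ for its exit time. Let $R$ be the countable set of times at which some clock rings. Conditionally on all the clocks, for each $\tau\in R$, each of $\xi^\tau$ and $\xi^{\tau-}$ is a family of independent fair signs. By the law of the iterated logarithm, almost surely
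\begin{equation}\label{rings}
\max(\sigma^\tau,\sigma^{\tau-})<\infty\quad\text{for all }\tau\in R.
\end{equation}
Suppose that \eqref{rings} holds and that every $E_n$ is nonempty. By compactness, some $\tau$ lies in the closure of every $E_n$. Membership in $E_n$ depends on finitely many arrows. These agree with $\xi^{\tau-}$ just before $\tau$, and with $\xi^\tau$ at and just after $\tau$. Therefore $\max(\sigma^\tau,\sigma^{\tau-})>n$ for every $n$. By \eqref{rings} we have $\tau\notin R$, so $\xi^{\tau-}=\xi^\tau$ and $\sigma^\tau=\infty$. Together with \eqref{alln}, this proves Theorem \ref{thm1}.\qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{pf2}

Let $W$ be a simple symmetric random walk started at $0$. We use the classical fact that
\begin{equation}\label{md}
\Prob(W(n)>y_n)=n^{-C^2/2+o(1)}\quad\text{whenever }y_n\sim C\sqrt{n\log n}\text{ with }C>0;
\end{equation}
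see \cite[Section VII.6]{F}. Both theorems follow from one proposition.

\begin{prop}\label{fast}
Let $0<C<1$ and $x_n:=C\sqrt{n\log n}$. For every interval $I\subset[0,1]$ of positive length,
\[
\Prob\left(S^\tau(n)\le x_n\text{ for almost every }\tau\in I\right)\to0\quad\text{as }n\to\infty.
\]
\end{prop}

To deduce the theorems we use Baire's theorem, in the way that is standard for the fast times of Brownian motion. (A nested interval version of this step is in \cite[Section 5]{J}.) For rational $C\in(0,1)$, an integer $k\ge2$ and a choice of sign, define the open set
\[
U^\pm_{C,k}:=\bigcup_{n\ge k}\operatorname{int}\left\{\tau\in[0,1]:\pm S^\tau(n)>C\sqrt{n\log n}\right\}.
\]
Each map $\tau\mapsto S^\tau(n)$ is a step function. So if $U^+_{C,k}$ misses $I$, the event in Proposition \ref{fast} occurs for every $n\ge k$, and this has probability zero. By symmetry the same is true of $U^-_{C,k}$. Letting $I$ range over intervals with rational endpoints, we see that almost surely all these countably many open sets are dense in $[0,1]$. They therefore have a common point $\tau$. At this $\tau$ the ratio $S^\tau(t)/\sqrt{t\log t}$ has limit superior at least $1$ and limit inferior at most $-1$, as required.

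We first prove Proposition \ref{fast} for $C<1/\sqrt2$. By the argument just given, this is enough for the theorems as stated in \cite{J}. Fix $n$, and for $0\le t\le n$ put
\[
f(x):=\min\left\{1,\frac{(x-x_n)^+}{\sqrt n}\right\},\qquad u_t(x):=\E f(x+W(n-t)),\qquad p_n:=u_0(0).
\]
By \eqref{md}, $p_n\ge\Prob(W(n)>x_n+\sqrt n)=n^{-C^2/2+o(1)}$. Since $u_t(x)$ is the average of $u_{t+1}(x\pm1)$, telescoping $u_t(S^\tau(t))$ gives
\[
N_n^\tau:=f(S^\tau(n))-p_n=\sum_{0\le t<n}H^\tau_t\eta_t^\tau,\qquad H_t^\tau:=\frac{u_{t+1}(S^\tau(t)+1)-u_{t+1}(S^\tau(t)-1)}2.
\]
Here $0\le H_t^\tau\le n^{-1/2}$, because $f$ is nondecreasing and $n^{-1/2}$-Lipschitz. On the event in Proposition \ref{fast} we have $\int_IN_n^\tau\,d\tau=-|I|p_n$. The probability of that event is thus at most
\begin{equation}\label{ratio}
\frac{V_n}{|I|^2p_n^2},\qquad\text{where }V_n:=\E\left[\Big(\int_IN_n^\tau\,d\tau\Big)^2\right].
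\end{equation}
Proposition \ref{varprop} gives $V_n\le Q_n/n$. So \eqref{ratio} is at most $n^{C^2-1/2+o(1)}$, which tends to zero when $C<1/\sqrt2$.

\subsection{The Sharp Constant}

To cover all $C<1$ we estimate $V_n$ more carefully. Let $A^\tau:=\{S^\tau(n)>x_n-2\}$. By \eqref{md}, its probability is $\pi_n=n^{-C^2/2+o(1)}$. The difference $f(y+1)-f(y-1)$ is at most $2/\sqrt n$, and it vanishes unless both $y+1$ and $y-1$ exceed $x_n-2$. Averaging over $y=S^\tau(t)+W(n-t-1)$, with $W$ independent of the web, gives
\[
0\le H_t^\tau\le n^{-1/2}\,\Prob(A^\tau\mid\F_t).
\]
Insert this and $0\le H_t^{\tau'}\le n^{-1/2}$ in \eqref{cov}. With $D_t$ as in Lemma \ref{meet} and $L:=\#\{0\le t<n:D_t=0\}$, we get
\[
\E[N_n^\tau N_n^{\tau'}]\le n^{-1}\,\E[\1_{A^\tau}L].
\]
Now $D$ is a time-homogeneous Markov chain started at $0$. For an integer $k\ge2$, Kac's moment argument gives, with $t_0:=0$,
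\[
\E[L^k]\le k!\sum_{0\le t_1\le\dots\le t_k<n}\ \prod_{i=1}^k\Prob(D_{t_i-t_{i-1}}=0)\le k!\,(\E L)^k.
\]
By H\"older's inequality, $\E[\1_{A^\tau}L]\le k\,\pi_n^{1-1/k}\,\E L$. Integrating over $\tau$ and $\tau'$ yields $V_n\le k\,\pi_n^{1-1/k}Q_n/n$. Hence \eqref{ratio} is at most
\[
n^{((1+1/k)C^2-1)/2+o(1)}.
\]
For $C<1$ we can fix $k$ with $(1+1/k)C^2<1$, and the bound then tends to zero. This proves Proposition \ref{fast}, and with it Theorems \ref{thm2} and \ref{thm3}.\qed

\section{Proof of Theorem \ref{thm4}}\label{pf4}

The proof in \cite{J} counts pivotal sites. We use instead the comparison with a biased walk from \cite[Section 2]{FNRS}, which goes back to \cite{HPS}.

Given $C>1$, choose $B>1$ and $\gamma>1$ with $B\sqrt\gamma<C$. For $n\ge2$, cover $[0,1]$ by $\lceil\sqrt n\,\rceil$ closed intervals of length at most $n^{-1/2}$. For one such interval $J$, let $\bar S$ be the path from the origin that follows the arrows $\bar\xi_z:=\max_{\tau\in J}\xi_z^\tau$. Its steps are independent, with mean $\mu=1-e^{-|J|/2}\le n^{-1/2}$.

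For every $\tau\in J$ we have $S^\tau(t)\le\bar S(t)$, by induction on $t$. Indeed, if the two paths are at the same site then the step of $\bar S$ is at least that of $S^\tau$, and otherwise they are at least $2$ apart. Hoeffding's maximal inequality \cite{H}, for independent steps in $[-1,1]$ with mean $\mu$, states that $\Prob(\max_{t\le n}(\bar S(t)-\mu t)\ge y)\le e^{-y^2/(2n)}$ for $y>0$. Summing over the intervals,
\[
\Prob\left(\max_{\tau\in[0,1]}\,\max_{t\le n}S^\tau(t)\ge B\sqrt{n\log n}+\sqrt n\right)\le\lceil\sqrt n\,\rceil\,n^{-B^2/2}.
\]
Since $B>1$, this is summable along $n_k=\lceil\gamma^k\rceil$. Apply the Borel--Cantelli lemma, and use the bound at $n_k$ for $n_{k-1}<t\le n_k$. As $n_k/n_{k-1}\to\gamma$, almost surely
\[
\limsup_{t\to\infty}\ \max_{\tau\in[0,1]}\frac{S^\tau(t)}{\sqrt{t\log t}}\le B\sqrt\gamma<C.
\]
This proves Theorem \ref{thm4}.\qed

\end{document}
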